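\documentclass[aps,prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Imag}{Im}
\newcommand{\ex}{\hat{\bm x}}

\begin{document}

\title{The Critical Momentum for Spin-Wave Droplets and Skyrmion-antiSkyrmion Pairs in Planar Condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the solitary waves of a planar two-component Bose-Einstein condensate of constant total density. We prove that the energy at fixed momentum and particle number has a localised minimiser at every scaled momentum above a threshold $p^*$, and none below it. At high momentum the minimiser is a single Skyrmion-antiSkyrmion pair. For isotropic interactions we prove $2.7\le p^*<3.26$. This excludes the previously reported value $2.4$, which is that of the ferromagnet: the superfluid flow shifts the threshold at leading order. We also find $p^*$ exactly near the critical easy-axis anisotropy, where the transition is continuous, and asymptotically for strong easy-plane anisotropy, where it is discontinuous.
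\end{abstract}

\maketitle

Localised textures occur in many ordered media. The Skyrmion began as a model of the nucleon \cite{skyrme}, and its planar analogue has been imprinted on an atomic Bose-Einstein condensate (BEC) \cite{leslie}. A texture with no net topological charge can still be held together by conservation laws. In a planar ferromagnet, spin waves carrying enough momentum bind into a moving droplet \cite{cooper}. In an immiscible BEC, enough minority atoms bind at rest into a Townes soliton \cite{bakkali}.

Price and Cooper \cite{pc} studied the moving states of a two-component BEC numerically. They found extended spin waves below a scaled momentum $p^*=2.4$, droplets above it, and Skyrmion-antiSkyrmion pairs at high momentum. For anisotropy $c$ they proposed $p^*=\sqrt{5.8+4c}$. Other travelling waves of mixtures have been computed in Ref.~\cite{berloff}. Existence theorems are available for the one-component BEC \cite{bgs,cm,cp,gui}, and there is related work on the easy-plane ferromagnet \cite{jlw} and the Gross-Clark impurity model \cite{alhelou}. We know of none for the model of Ref.~\cite{pc}.

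In this paper we prove that these solitary waves exist, and show that their threshold differs from the proposed one. The main step is a bound on $p^*$ which makes no assumption about the amplitude or symmetry of the wave.

We set $\hbar$, the atomic mass and the total density to one. The spinor $\chi=(\psi,u)$ has unit length, and $n=|u|^2$ is the minority density. The energy and minority number are
\begin{equation}
E=\int\Big(\tfrac12|\nabla\chi|^2+2cn^2\Big),\qquad N=\int n,
\end{equation}
where $c=(U_{11}+U_{22}-2U_{12})/4$ in terms of the interaction strengths. This is the energy of Ref.~\cite{pc}, up to a term linear in $N$. The dynamics are
\begin{equation}\label{dyn}
\begin{split}
i\partial_t\psi&=(-\tfrac12\nabla^2+\Pi)\psi,\\
i\partial_tu&=(-\tfrac12\nabla^2+\Pi+4cn)u,
\end{split}
\end{equation}
where the pressure $\Pi$ maintains $|\chi|=1$. Integrals are over the plane, $\|\cdot\|$ is the $L^2$ norm, and $C$ denotes a positive constant.

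We admit all $\chi$ with $\nabla\chi,u\in L^2$. Then $\psi=e^{i\phi}+z$, with $\phi$ real, $\nabla\phi\in L^2$ and $z\in H^1$ \cite{gerard}. Hence the majority current $\bm j=\Imag\bar\psi\nabla\psi$ is the sum of a square-integrable gradient and a field $\bm g\in L^1\cap L^2$. Following Ref.~\cite{cm}, its momentum is $\bm q=\int\bm g$. The total momentum is $\bm P=\bm q+\int\Imag\bar u\nabla u$. For localised textures this is the impulse of the topological density $\curl\bm J/2\pi$ used in Ref.~\cite{pc}, where $\bm J$ is the total current. Expanding the current gives
\begin{equation}\label{qrule}
\begin{split}
\bm q(\psi+z)&=\bm q(\psi)+\int\Imag\bar z\,(2\nabla\psi+\nabla z),\\
\bm q(\psi\psi')&=\bm q(\psi)+\bm q(\psi')-\int(n\bm j'+n'\bm j).
\end{split}
\end{equation}

By scale invariance we may take $N=1$, so that $P_x=p>0$ and $c$ are the scaled momentum and anisotropy of Ref.~\cite{pc}. Let $E^*(p)$ be the infimum of $E$ under these constraints. We call a minimiser a ground state.

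For real $f\in H^1$ and $n=f^2$, let $\bm w=\nabla\nabla^{-2}\partial_xn$ be the longitudinal part of $n\ex$, and put
\[
K=\|\nabla f\|^2,\qquad X=\|\bm w\|^2,\qquad Y=\|n\|^2 .
\]
The sharp Gagliardo-Nirenberg inequality \cite{weinstein} is
\begin{equation}\label{gn}
Y\le KN/N_T,\qquad 5.85<N_T<5.86 ,
\end{equation}
with equality for the radial Townes profile. The standard value of $N_T$ is our only numerical input. We write $c^*=-N_T/4$, and define
\begin{equation}\label{p0}
p_0(c)^2=\inf_{\|f\|=1}\frac{K+4cY}{X},
\end{equation}
with $p_0=0$ if the infimum is negative. This variational problem is that of the elliptic Davey-Stewartson equation \cite{ds}. Our results are the following.

(A) For every $c$ there is a threshold $p^*\le p_0$. For $p<p^*$, $E^*=p^2/2$ and no ground state exists. For every $p>p^*$, $E^*<p^2/2$ and a ground state exists. It is a smooth solitary wave of Eq.~(\ref{dyn}), with $n$ exponentially localised. Its velocity is $v\ex$ with $v\ge0$. If $c\ge0$, then $v>0$ and $P_y=0$.

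(B) For isotropic interactions,
\begin{equation}\label{main}
2.7\le p^*(0)<3.26 .
\end{equation}
The lower bound holds for all $c\ge0$.

(C) As $p\to\infty$ at fixed $c$, $E^*=2\pi\ln p+O(1)$. On the length scale $p$, the topological density of any ground state is that of two point charges $\pm1$, separated by $|\bm P|/2\pi$ perpendicular to $\bm P$.

(D) On an interval of $c$ just above $c^*$, $p^*=p_0$ exactly and the amplitude vanishes as $p\downarrow p^*$. Moreover,
\begin{align}
p^{*2}&=(2+o(1))(N_T+4c), && c\downarrow c^*,\label{small}\\
p^{*2}&=2\pi\ln(c\ln c)+O(1), && c\to\infty.\label{large}
\end{align}
For large $c$ the amplitude jumps at $p^*$.

We start by removing the phase of $u$. This component carries momentum $v=p-q$, where $q=q_x$, and multiplying it by $e^{-ivx}$ lowers $E$ by $v^2/2$. Replacing it then by $f=|u|$ gives a unit vector $\vec m=(\psi,f)\in\mathbb R^3$, with
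\begin{equation}
E(\chi)\ge F(\vec m)\equiv E(\vec m)+\tfrac12(p-q)^2 .
\end{equation}
Equality holds for $u=fe^{ivx}$, so it suffices to minimise $F$.

Two configurations $A$ and $B$ can be joined by taking $\psi=\psi_A\psi_B$, so that $f^2=f_A^2+|\psi_A|^2f_B^2$. We expand $|\nabla\psi|^2$ and use $|\nabla f|^2\le|\nabla f_A|^2+|\nabla(|\psi_A|f_B)|^2$. The terms in $\nabla n_A\cdot\nabla n_B$ cancel, leaving $N\le N_A+N_B$ and
\begin{multline}\label{glue}
E\le E_A+E_B\\
+\int\Big(\bm j_A\cdot\bm j_B-\tfrac12n_B|\bm j_A|^2+4|c|n_An_B\Big).
\end{multline}
The momentum is given by Eq.~(\ref{qrule}). As $B$ is moved to infinity, the overlap integrals of $L^2$ functions vanish. Any missing atoms can be supplied by a broad real cloud of arbitrarily small energy, followed by a small dilation. Thus $E^*=\inf_{N\le1}F$, and for any finite collection of pieces
\begin{equation}\label{sub}
E^*\le\sum_iE_i+\tfrac12\Big(p-\sum_iq_i\Big)^2\quad\text{if }\sum_iN_i\le1 .
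\end{equation}

We shall also use the one-component dispersion $\mathcal E(k)$, the minimum of $\frac12\|\nabla\psi\|^2+\frac14\|1-|\psi|^2\|^2$ at momentum $k$. It is concave and nondecreasing \cite{bgs,cm}, and equals $2\pi\ln k+O(1)$ for large $k$ \cite{cp}. Dilating $\psi$ by any factor $s>0$ gives
\begin{equation}\label{gp}
\tfrac12\|\nabla\psi\|^2+\tfrac14s^2Y\ge\mathcal E(s|q|).
\end{equation}
The choice $s=Y^{-1/2}$ shows that $|q|\le C\sqrt Y$ at bounded energy.

The function $E^*-p^2/2=\inf(E-pq+q^2/2)$ is nonpositive, even and concave in $p$. It is therefore zero up to some $p^*$ and negative beyond. To bound $p^*$, take $f=\epsilon f_0(\epsilon\bm r)$, with $f_0$ smooth, compactly supported and normalised. Let $\psi=\sqrt{1-n}\,e^{i\varphi}$ with $\nabla\varphi=-p\bm w$. Then $q=pX$, and
\[
2F-p^2\le\epsilon^2(K_0+4cY_0-p^2X_0)+O(\epsilon^4).
\]
Hence $p^*\le p_0$, and in particular $p^*=0$ for $c\le c^*$. If $c>c^*$, Eq.~(\ref{gn}) gives $E(\vec m)>0$. A ground state at $p<p^*$ would then have $q>0$, and would make $E-pq+q^2/2$ negative at slightly larger $p$. So there is none.

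Replacing $X$ by $Y$ in Eq.~(\ref{p0}) gives $N_T+4c$, the formula of Ref.~\cite{pc}. The omitted quantity $p^2(Y-X)/2$ is the kinetic energy of the solenoidal superflow. It is of the same order as the terms retained, and for a radial profile $X$ is only $Y/2$.

We next establish the properties of a minimiser. Let $\vec m$, with $0\le f\not\equiv0$, minimise $F$ for any real value of $p$ and any upper bound on $N$. Then
\begin{equation}\label{el}
\begin{split}
-\nabla^2\psi+2iv\partial_x\psi&=\lambda\psi,\\
-\nabla^2f+\mu f+8cf^3&=\lambda f,
\end{split}
\end{equation}
where $\lambda=e-2vj_x+\mu n+8cn^2$ and $e=|\nabla\vec m|^2$. The multiplier $\mu\ge0$ vanishes unless the bound on $N$ is saturated. With $\Pi=-\lambda/2$, the spinor $(\psi,fe^{ivx+i(\mu-v^2)t/2})$, with $\psi$ and $f$ evaluated at $\bm r-vt\ex$, solves Eq.~(\ref{dyn}). Its current $\bm J=\bm j+vn\ex$ is divergence free.

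Equations (\ref{el}) show that $\vec\tau=\nabla^2\vec m+e\vec m$ lies in $L^2$. Such maps are locally in $W^{2,s}$ for $s<2$, with uniform estimates on discs of small Dirichlet energy \cite{st}. Elliptic iteration shows that $\vec m$ is smooth and that $f,\nabla\vec m\to0$ at infinity. By the maximum principle, $f>0$.

In fact $\mu>0$. Suppose that $\mu=0$, and multiply the equation for $f$ by $\eta^2/f$, where $\eta=\eta_1(\bm r/L)$ is a smooth cutoff. This gives
\[
\tfrac12\int\eta^2|\nabla\ln f|^2\le2\|\nabla\eta\|^2+\int\eta^2(8cn-\lambda).
\]
All terms of $8cn-\lambda$ are integrable except $2vJ_x$. But $\bm J$ is the transverse part of the integrable field $\bm g+vn\ex$, and the transverse part of $\eta^2\ex$ is bounded uniformly in $L$. The right side is therefore bounded, and $\nabla\ln f\in L^2$. The mean of $\ln f$ on a large circle of radius $r$ then exceeds $-C\sqrt{\ln r}$. By Jensen's inequality this contradicts $f\in L^2$.

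It follows that the bound on $N$ is saturated, and that $f$ and $\nabla f$ decay exponentially. Far away, $\psi$ has a phase $\varphi$, which is single valued because $\nabla\psi\in L^2$. Extend it smoothly inwards. Then $\bm J$ is the transverse part of $\bm J-\nabla\varphi$, an exponentially localised field with integral $\bm P=\bm q+vN\ex$. Hence
\begin{equation}\label{dip}
\bm J=\frac{2(\bm P\cdot\hat{\bm r})\hat{\bm r}-\bm P}{2\pi r^2}+O(r^{-3}).
\end{equation}
Stationarity under dilations gives
\begin{equation}\label{poh}
vq=\mu N+4cY .
\end{equation}

Now let $p>p^*$, and let $\vec m_k$ be a minimising sequence for $F$. We pass to subsequences freely. We may assume $q_k\le p$, since otherwise a spatial rotation lowers $F$. If $Y_k\to0$, then $q_k\to0$ by Eq.~(\ref{gp}), and $E^*\ge p^2/2$, which is false. By Lions' lemma \cite{lions}, suitable translates therefore converge, weakly and almost everywhere, to a configuration $A=(\psi,f)$ with $f\not\equiv0$.

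To separate $A$ from the rest, regard unit spinors as elements of SU(2). Write $\vec m_k=A\chi_k'$, where
\[
\chi'_k=(\psi'_k,u'_k)=(\bar\psi\psi_k+ff_k,\ \psi f_k-f\psi_k).
\]
Then $\chi_k'\to(1,0)$ almost everywhere, and $\nabla\chi'_k$, $n'_k$ and $\bm j'_k$ tend weakly to zero in $L^2$. The quantities $E$, $N$ and $q$ of $\vec m_k$ are the sums of those of $A$ and $\chi'_k$, up to $o(1)$. For the gradient energy this follows from the product rule and weak convergence. For $N$ and $Y$ it follows from the Brezis-Lieb lemma \cite{bl}, since $|u_k'|-|f_k-f|\to0$ in $L^2$. For $q$ it follows from Eq.~(\ref{qrule}), since $\psi_k=\psi\psi_k'-fu_k'$, and $fu_k'$ is bounded in $H^1$ and tends to zero in $L^2$.

If $Y'_k\to0$, the remainder has vanishing $q$ and nonnegative limiting energy. Then $A$ minimises $F$. It has $N=1$ because $\mu>0$, and it is the required ground state.

Otherwise we replace $u_k'$ by $|u_k'|$ and extract a second piece $B$ in the same way. The pieces $A$, $B$ and the new remainder give equality in Eq.~(\ref{sub}) in the limit. No change of $A$ or $B$ that respects the bound on $N$ can lower the right side. Both are therefore minimisers of the kind just studied, with a common velocity $v=p-\sum_iq_i\ge0$. We show that this is impossible, because two such waves can always be made to attract.

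Join $A$ and $B$ at a large separation $\bm a$. By Eqs.~(\ref{qrule}) and (\ref{dip}), the total $q$ changes by $\delta q=O(a^{-2})$. By Eq.~(\ref{glue}), the right side of Eq.~(\ref{sub}) changes by at most
\begin{equation}\label{int}
\int\bm J_A\cdot\bm J_B-\tfrac12\int n_B|\bm j_A|^2+\tfrac12(\delta q)^2,
\end{equation}
up to exponentially small terms. The first term is
\[
\frac{2(\bm P_A\cdot\hat{\bm a})(\bm P_B\cdot\hat{\bm a})-\bm P_A\cdot\bm P_B}{2\pi a^2}+O(a^{-3}).
\]
If both momenta are nonzero, this is negative for a suitable direction $\hat{\bm a}$ and dominates, a contradiction. This covers $v>0$. In that case rotating a piece cannot increase its $q$, so $\bm q_i=|\bm q_i|\ex$ and $\bm P_i\ne0$.

It remains to treat $v=0$ with, say, $\bm P_B=0$. Then $\bm j_B=0$, since otherwise replacing $\psi_B$ by $|\psi_B|$ lowers the energy. So $(\delta q)^2\le N_B\int n_B|\bm j_A|^2$, with $N_B<1$. If $\bm P_A\neq0$, the expression (\ref{int}) is negative and of order $a^{-4}$. If also $\bm P_A=0$, dilate the piece with the smaller $E/N$ until it holds all $N_A+N_B$ atoms, and discard the other. This lowers the energy strictly, since the gradient term is scale invariant.

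Ground states therefore exist. The rotation argument gives $P_y=0$ when $v>0$, and Eq.~(\ref{poh}) gives $v>0$ when $c\ge0$. This proves (A).

We turn to the position of the threshold at $c=0$. Stretch the Townes profile so that its width along $y$ is $3/2$ times that along $x$. Then $X=3Y/5$ and $K=13N_TY/12$. Hence $p_0^2\le65N_T/36$, which gives the upper bound in Eq.~(\ref{main}).

For the lower bound we first estimate $X$, for $N=1$. In Fourier space $X$ has the weight $k_x^2/k^2$. The integral over $k_y$ of the positive part of $k_x^2/k^2-\frac12$ is $(\pi/2-1)|k_x|$. Bounding $\hat n$ by the $y$ integral of the modulus of its partial transform, and using Minkowski's inequality, we obtain
\[
X\le\frac Y2+\frac{\pi-2}{4\pi}\Big(\int[n]\,dy\Big)^2 .
\]
Here $[n]^2=|\int\partial_xn\,Hn\,dx|$ at fixed $y$, and $H$ is the Hilbert transform in $x$. Analyticity gives $\int(n+iHn)^3dx=0$, so $\int n(Hn)^2dx=\frac13\int n^3dx$. Nagy's inequality \cite{nagy} states that $\int f^6dx\le4\pi^{-2}(\int f^2dx)^2\int(\partial_xf)^2dx$. With $\partial_xn=2f\partial_xf$ and the Cauchy-Schwarz inequality, these give
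\[
[n]^2\le\frac{4}{\sqrt3\,\pi}\int f^2dx\int(\partial_xf)^2dx .
\]
Rescaling the two axes separately in Eq.~(\ref{gn}) gives $Y\le2\|\partial_xf\|\|\partial_yf\|/N_T$. Thus, with $\gamma=(\pi-2)/(\sqrt3\,\pi^2)$,
\begin{align}
X&\le\|\partial_xf\|\|\partial_yf\|/N_T+\gamma\|\partial_xf\|^2\nonumber\\
&\le\tfrac12\Big(\gamma+\sqrt{\gamma^2+N_T^{-2}}\Big)K\le K/7.99 .\label{xb}
\end{align}

So $p_0(0)>2.82$. This alone does not bound $p^*$, because a wave of large amplitude could bind earlier. To control such waves we combine Eq.~(\ref{gn}) with the Bochner formula, as in Struwe's estimates for harmonic maps \cite{struwe}.

For a ground state put $D=\int e$ and $\mathcal J=\vec m\cdot(\partial_x\vec m\times\partial_y\vec m)$. Since $f>0$, the map has degree zero and $\int\mathcal J=0$. The tangent fields $\vec\xi_\pm=\partial_x\vec m\pm\vec m\times\partial_y\vec m$ have $|\vec\xi_\pm|^2=e\mp2\mathcal J$, so $\|\vec\xi_\pm\|^2=D$. The tangential parts of their gradients have squared norms that sum to $2\|\vec\tau\|^2+4\|\mathcal J\|^2$. This is the Bochner formula, obtained by subtracting the normal parts from $\sum_{\alpha\beta}\|\partial_\alpha\partial_\beta\vec m\|^2=\|\nabla^2\vec m\|^2$. Applying Eq.~(\ref{gn}) to $|\vec\xi_\pm|$ and adding gives
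\[
\|e\|^2+4\|\mathcal J\|^2\le(D/N_T)\big(\|\vec\tau\|^2+2\|\mathcal J\|^2\big).
\]
Therefore
\begin{equation}\label{boch}
\|e\|^2\le D\|\vec\tau\|^2/N_T\qquad\text{if }D\le2N_T .
\end{equation}

Suppose now that $c=0$ and $p^*<p\le2.7$, and take a ground state. By Eq.~(\ref{poh}), $\mu=vq$ and $0<v<p$. Since $E^*<p^2/2$, we have $D<p^2-v^2<2N_T$. Put $\kappa=\mu+v^2=vp$ and $S=\int ne$. We shall express $\|\vec\tau\|^2$ in terms of $S$, $K$, $X$ and $Y$.

The constraint $|\vec m|=1$ gives $j_\alpha^2=(1-n)|\partial_\alpha\vec m|^2-(\partial_\alpha f)^2$ for each direction $\alpha$. The longitudinal part of $\bm j$ is $-v\bm w$, so
\begin{equation}\label{i1}
v^2X\le\|\bm j\|^2=D-S-K .
\end{equation}
Multiplying the equation for $f$ by $f$ gives
\begin{equation}\label{i2}
2v\int nj_x=S-K-\mu(1-Y).
\end{equation}

Next let $h_1=\frac12(|\partial_x\vec m|^2-|\partial_y\vec m|^2)$ and $h_2=\partial_x\vec m\cdot\partial_y\vec m$, the components of the Hopf differential. The scalar products of Eqs.~(\ref{el}) with $\partial_x\vec m$ and $\partial_y\vec m$ are
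\begin{align*}
\partial_xh_1+\partial_yh_2&=\tfrac12\mu\,\partial_xn,\\
\partial_xh_2-\partial_yh_1&=\tfrac12\mu\,\partial_yn+v\curl\bm j .
\end{align*}
Eliminating $h_2$ and using $\nabla\cdot\bm j=-v\partial_xn$ gives a Poisson equation for $h_1$. Its square-integrable solution is
\begin{equation}\label{i3}
h_1=\kappa w_x-\tfrac12\mu n+vj_x .
\end{equation}

Finally, $\vec\tau$ is the tangential part of $(2iv\partial_x\psi,\mu f)$, so
\[
|\vec\tau|^2=4v^2n\big(\tfrac12e+h_1\big)+4v\mu nj_x+\mu^2n(1-n).
\]
We integrate this, using Eqs.~(\ref{i2}) and (\ref{i3}) and $\int nw_x=X$:
\begin{multline*}
\|\vec\tau\|^2=2(v^2+\kappa)S+4v^2\kappa X\\
-2\kappa(K+\mu)+\mu^2(1+Y).
\end{multline*}
Add to the right side $v^2(D-S-K-v^2X)$, which is nonnegative by Eq.~(\ref{i1}). Since $v^2D<v^2(p^2-v^2)=2\kappa\mu-\mu^2$, we find
\begin{equation}\label{tau}
\|\vec\tau\|^2\le b(S-K)+v^3(4p-v)X+\mu^2Y,
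\end{equation}
where $b=v(2p+v)$.

On the other hand, $S\le\sqrt Y\|e\|$. Equation (\ref{boch}) then gives $bS\le\|\vec\tau\|^2+b^2DY/4N_T$. Adding this to Eq.~(\ref{tau}) eliminates both $S$ and $\vec\tau$:
\[
bK\le v^3(4p-v)X+\Big[\mu^2+\frac{b^2(p^2-v^2)}{4N_T}\Big]Y .
\]
Now use Eqs.~(\ref{gn}) and (\ref{xb}), and divide by $vpK$. With $t=v/p\in(0,1)$,
\begin{multline}\label{poly}
2+t\le\frac{p^2}{7.99}\,t^2(4-t)+\frac{p^2}{N_T}\,t(1-t)^2\\
+\frac{p^4}{4N_T^2}\,t(1-t^2)(2+t)^2 .
\end{multline}
For $p\le2.7$ the three coefficients are at most $0.9125$, $1.25$ and $0.3883$. With these values and $s=1-t$, the left side minus the right side is identically
\begin{multline*}
(0.51-3.36s+1.62s^2)^2+0.0024+0.0003s\\
+s^2(0.0392-0.0368s)+s^4(0.8703-0.3883s).
\end{multline*}
This is positive for $0\le s\le1$, contradicting Eq.~(\ref{poly}). Hence $p^*(0)\ge2.7$. Since $E$ increases with $c$, $p^*$ is nondecreasing in $c$, and (B) follows.

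At high momentum we compare with an explicit pair. Place a vortex and an antivortex at $y=\pm p/4\pi$ on the $y$ axis, and let $\varphi$ be the difference of the two polar angles. Set $|\psi|=\sin(\pi d/2r_c)$ at distance $d<r_c$ from either centre, and $|\psi|=1$ elsewhere, with $r_c=\frac13(1+|c|)^{-1/2}$. For $p\ge9$ this has $N<1$ and $q=p+O(1)$, and gives
\begin{equation}\label{pair}
E^*\le2\pi\ln p+\pi\ln(1+|c|)+C,
\end{equation}
with $C$ independent of $c$. Conversely, Eq.~(\ref{gp}) with $s=1$ gives $F\ge\mathcal E(|q|)+\frac12(p-q)^2-\frac14-2|c|$. Considering $q\ge p/2$ and $q<p/2$ separately, we obtain $E^*=2\pi\ln p+O(1)$.

A ground state thus has $\|\nabla\vec m\|^2+v^2\le4\pi\ln p+O(1)$. Since $\int|\nabla n|\le2\sqrt K$, the coarea formula shows that the set $n\ge1/10$ is covered by disjoint discs of total radius $r_0=O(\sqrt{\ln p})$. The vortex-ball construction \cite{sandier} enlarges these to disjoint discs of any greater total radius $r_1$, with centres $\bm a_i$ and winding numbers $d_i$, such that
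\[
\int|\nabla\varphi|^2\ge2\pi\sum_i|d_i|\ln(r_1/r_0).
\]
The integral is over the exterior of the original discs, where $|\psi|^2>9/10$. Taking $r_1=p^{4/5}$ gives $\sum|d_i|\le25/9+o(1)<3$. Also $\sum d_i=0$.

The field $\tilde{\bm j}=\bm j/\max(1-n,9/10)$ differs from $\bm J$ by $O(\sqrt{\ln p})$ in $L^1$. Its curl is supported in the discs, has $L^1$ norm $O(\ln p)$, and has integral $2\pi d_i$ over the $i$th disc. So, uniformly for test functions with $|\nabla\zeta|\le1$,
\[
\int\zeta\curl\bm J=2\pi\sum_id_i\zeta(\bm a_i)+O(p^{4/5}\ln p).
\]
For $\zeta=y$ and $\zeta=-x$ the left side is $P_x$ and $P_y$. Hence exactly two of the $d_i$ are nonzero. They equal $\pm1$, and $2\pi(\bm a_+-\bm a_-)=\hat{\bm z}\times\bm P+o(p)$. This proves (C).

We now consider the effect of the anisotropy. Write $I=\|\nabla|\psi|\|^2$ and $T=\|\nabla\psi\|^2-I$. If a ground state has $\max n<1$, then $q=-\int\bm w\cdot\nabla\varphi$, so $q^2\le T\int|\bm w|^2/(1-n)$. For $c>c^*$ and $p>p^*$, it follows that
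\begin{equation}\label{amp}
0>2F-p^2\ge p_0^2X+I-p^2\int\frac{|\bm w|^2}{1-n}.
\end{equation}
Every such ground state therefore satisfies
\begin{equation}\label{jump}
\max n>1-p^2/p_0^2 .
\end{equation}
Whenever $p^*<p_0$, the amplitude jumps at the threshold.

Let $c^*<c\le0$, and consider a ground state with $p>p^*$ small. Equation (\ref{gn}) gives $I+T+v^2<p^2$. Nash's inequality gives $Y\le C\|\nabla n\|\le C\sqrt I\le Cp$, and so $D\le Cp$. By Eqs.~(\ref{el}) and (\ref{poh}), $\|\vec\tau\|\le C$. Equation (\ref{boch}) then gives $\int|\nabla f|^4\le Cp$. Since $\|f\|_\infty\le C\|f\|^{1/3}\|\nabla f\|_4^{2/3}$, we have $n\le1/2$ for $p$ below a constant independent of $c$.

The map $n\mapsto\bm w$ is bounded on $L^3$, so $\int n|\bm w|^2\le C\int n^3\le C\|\nabla n\|^2\le CI$. Equation (\ref{amp}) becomes
\[
(1-Cp^2)I<(p^2-p_0^2)X .
\]
For small $p$ this forces $p>p_0$. The radial Townes profile shows that $p_0^2\le2(N_T+4c)$, which is small near $c^*$. Thus $p^*=p_0$ on an interval above $c^*$. As $p\downarrow p_0$, the bound $X\le Y\le C\sqrt I$ gives $I,Y\to0$. Hence $\max n\to0$, because $\|\nabla f\|_4$ is bounded.

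As $c\downarrow c^*$, the inequalities $p_0^2\le2(N_T+4c)$ and $X\le Y$ force $K/Y\to N_T$ for near-minimisers of Eq.~(\ref{p0}). Up to symmetries, such sequences converge in $L^4$ to the radial Townes profile \cite{lions,kwong}. So $X/Y\to1/2$, which gives Eq.~(\ref{small}).

For large $c$, Eq.~(\ref{pair}) gives the upper bound in Eq.~(\ref{large}). For the lower bound take $s=\sqrt{8c}$ in Eq.~(\ref{gp}). If $p>p^*$, there is a $q>0$ with $\mathcal E(\sqrt{8c}\,q)<pq-q^2/2$. This implies $\mathcal E(\sqrt{2c}\,p)<p^2/2$, by monotonicity if $q\ge p/2$ and by concavity if $q<p/2$. Since $p\ge2.7$, we obtain $p^2>2\pi\ln(cp^2)-C$, and one iteration gives Eq.~(\ref{large}). Meanwhile $p_0^2\ge4c$, so by Eq.~(\ref{jump}) the ground states just above threshold have $\max n\to1$ as $c\to\infty$. This proves (D).

Our results confirm the existence of the solitary waves found in Ref.~\cite{pc} and their pair structure at high momentum, but change the phase diagram. The formula $p^{*2}=5.8+4c$ is too small by a factor of two near $c^*$, is too small at $c=0$, and grows far too quickly at large $c$. For the $^{87}$Rb states considered there, $c$ is positive, so the lower bound in (B) applies. In a uniform gas of density $\rho_0$, a cloud of $N_2$ transferred atoms needs a momentum of at least $2.7\,\hbar\sqrt{\rho_0/N_2}$ per atom before its energy can fall below that of free spin waves.

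Some questions remain open. We have not determined whether $p^*=p_0$ at $c=0$, and so whether the isotropic transition is continuous. Our results concern absolute minima, and do not exclude metastable waves below $p^*$. We have not proved that the ground states are unique or vary continuously with $p$, and for $c<0$ we have shown only that $v\ge0$.

\end{document}
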